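\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lk}{\mathfrak{k}}
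\newcommand{\Lm}{\mathfrak{m}}

\begin{document}

\title[Homogeneous composed Clifford foliations]{A short proof of the classification of homogeneous composed Clifford foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gorodski and Radeschi determined which foliations of spheres composed from the
Clifford systems $C_{8,1}$ and $C_{9,1}$ are homogeneous. We give a short proof
of their theorem by expanding Killing fields in the Clifford algebra. The proof
needs no classification of maximal subgroups, of representations of low
cohomogeneity or of low dimensional foliations, and it treats closed and
non-closed leaves together.
\end{abstract}

\maketitle

The orbits of a connected group of isometries divide a Riemannian manifold into
locally equidistant submanifolds of varying dimension. Singular Riemannian
foliations are the partitions that share these features, and those that do come
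from a group are called \emph{homogeneous}. Round spheres are the basic ambient
spaces, because the transverse structure of any such foliation at a point is
described by a foliation of a sphere.

Inhomogeneous examples in codimension one were discovered by Ozeki and
Takeuchi~\cite{OT}, and Ferus, Karcher and M\"unzner~\cite{FKM} obtained large
families of them from Clifford systems. Radeschi~\cite{Rad14} carried the
construction over to higher codimension. A Clifford system $C=(P_0,\ldots,P_m)$
on $\RR^{n+1}$ defines a \emph{Clifford foliation} $(\sphere^n,\fol_C)$, and each
singular Riemannian foliation $(\sphere^m,\fol_0)$ lifts to a \emph{composed
foliation} $(\sphere^n,\fol_0\circ\fol_C)$. He showed that, unless $C$ is one of
the two systems $C_{8,1}$ and $C_{9,1}$, the composed foliation is homogeneous
exactly when $\fol_0$ and $\fol_C$ both are. The two exceptions were settled by
Gorodski and Radeschi~\cite{GR}. Our purpose is to give a short proof of their
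theorem, which we state as follows.

\begin{theorem*}
Let $(\sphere^n,\fol_0\circ\fol_C)$ be a composed foliation, whose leaves need not
be closed.
\begin{itemize}
\item If $C=C_{8,1}$, so that $n=15$, then $\fol_0\circ\fol_C$ is homogeneous if
and only if $\fol_0$ is given by the orbits of a connected subgroup of $\SO(9)$
containing a standard $\SO(6)$. Apart from the foliation with a single leaf, this
gives exactly six foliations of $\sphere^{15}$ up to congruence. They are listed
in Table~\ref{table}.
\item If $C=C_{9,1}$, so that $n=31$, then $\fol_0\circ\fol_C$ is homogeneous if
and only if $(\sphere^9,\fol_0)$ has a single leaf. It is then the isoparametric
foliation by the orbits of the spin representation of $\Spin(10)$.
\end{itemize}
\end{theorem*}

The foliation of $\sphere^{15}$ with a single leaf is tacitly left out of the
count in~\cite{GR}. The six others are those of \cite[Tables~1 and~2]{GR}; see
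Remark~\ref{compare}. The list has the following immediate consequence.

\begin{corollary*}
For $C=C_{m,1}$ with $m=8$ or $9$, every homogeneous composed foliation is given
by the orbits of a closed subgroup of $\Spin(m+1)$.
\end{corollary*}

The proof in~\cite{GR}, to our knowledge the only one so far, runs through the
candidate groups. For $C_{9,1}$ it uses the maximality of
$\Spin(10)\cdot\U(1)$~\cite{D,EH}, Dynkin's maximal subgroups~\cite{Dyn} and
Straume's tables~\cite{St}. For $C_{8,1}$ it divides into cases according to the
diameter and dimension of $\sphere^8/\fol_0$. These cases call on the groups
transitive on $\sphere^7$, the representations of low
cohomogeneity~\cite{HL,St,GL}, the foliations of spheres with leaves of dimension
at most three~\cite{Rad12}, and a homotopy group of $\Sp(2)$. Non-closed groups
require a further argument. Of these tools we retain only the classical list of
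groups transitive on $\sphere^7$.

We work instead with individual Killing fields. For $C_{9,1}$, the group has to
commute with the complex structure $J=P_0\cdots P_9$, and this forces each leaf of
$\fol_0$ to be tangent to all directions or to none. For $C_{8,1}$, a Killing field
of $\sphere^{15}$ is the sum of a $2$-form and a $6$-form on $\RR^9$. It is tangent
to $\fol_0\circ\fol_C$ precisely when the $2$-form, and all $2$-forms obtained by
contracting the $6$-form, are Killing fields tangent to $\fol_0$. One nonzero
$6$-form already generates an $\so(6)$. If no $6$-form occurs, the group lies in
$\Spin(9)$, and an $\so(6)$ is found from its isotropy algebras.

The decomposition of $\so(16)$ into forms is standard in $\Spin(9)$ geometry; see
for example~\cite{Fr}. The maximization in subsection~\ref{caseI} is the ``first
cousin principle'' of calibrated geometry~\cite{Har}. Lie algebras containing the
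contractions of a form were studied, mainly for $3$-forms, by Nagy~\cite{Na} and by
Olmos and Reggiani~\cite{OR}; we do not use their results. We also mention that
Mendes and Radeschi~\cite{MR} reproved the inhomogeneity of the Clifford foliations
themselves by means of Jordan algebras, and that composed foliations occur in the
recent classification of polar foliations of the Cayley plane~\cite{DMR}.

Section~\ref{prelim} fixes notation and states the results we quote.
Sections~\ref{c91} and~\ref{c81}, which are independent of each other, deal with
$C_{9,1}$ and $C_{8,1}$. Non-proper actions need no separate treatment.

\section{Preliminaries}\label{prelim}

The material of the first three subsections is standard; see~\cite{FKM,Rad14}.

\subsection{Singular Riemannian foliations}
The leaves of a \emph{singular Riemannian foliation} are complete, connected,
injectively immersed submanifolds that partition the ambient manifold. Their
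tangent spaces are spanned by smooth vector fields tangent to all leaves, and a
geodesic orthogonal to one leaf is orthogonal to every leaf it crosses. By
completeness, a foliation of a sphere that has an open leaf has no other leaf. We
call this foliation \emph{trivial}.

\subsection{Clifford systems and Clifford foliations}
From now on $C=C_{m,1}$ with $m=8$ or $9$. Thus $P_0,\ldots,P_m$ are symmetric
endomorphisms of $V=\RR^{16}$, resp.\ $V=\RR^{32}$, with
$P_iP_j+P_jP_i=2\delta_{ij}\Id$. For $I=\{i_1<\cdots<i_k\}$ we call
$P_I=P_{i_1}\cdots P_{i_k}$ a \emph{monomial of degree~$k$}. Monomials are
orthogonal maps, the product $P_IP_{I'}$ equals $\pm P_{I\triangle I'}$, and
\begin{equation}\label{signs}
P_IP_{I'}=(-1)^{|I||I'|-|I\cap I'|}P_{I'}P_I,\qquad
P_I^{\,t}=(-1)^{|I|(|I|-1)/2}P_I .
\end{equation}
In particular, $P_I$ is skew-symmetric if $|I|\equiv2,3\pmod 4$ and symmetric
otherwise.

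\emph{The monomials form an orthogonal basis of $\End(V)$ if $m=9$, and those of
even degree do so if $m=8$.} Indeed, there are $(\dim V)^2$ of them, and each one
other than $\Id$ anticommutes with some $P_i$ and so has trace zero.

For $u\in\RR^{m+1}$ put $P_u=\sum u_iP_i$. Define $\pi\colon\sphere^n\to\RR^{m+1}$
on the unit sphere of $V$ by $\scal{\pi(x),u}=\scal{P_ux,x}$, so that
\begin{equation}\label{dpi}
\scal{d\pi_x(y),u}=2\scal{y,P_ux}.
\end{equation}
The fibers of $\pi$ are the leaves of $\fol_C$. The image of $\pi$ is $\sphere^8$
if $m=8$, in which case $\pi$ is the octonionic Hopf fibration, and it is the
closed unit ball if $m=9$.

For $v\in\sphere^m$ let $V_v$ be the $(+1)$-eigenspace of $P_v$. Then
$V=V_v\oplus V_{-v}$, and $P_u$ interchanges the two summands for every unit vector
$u\perp v$. The fiber $\pi^{-1}(v)$ is the unit sphere $S_v$ of $V_v$, and these
spheres form a smooth bundle over $\sphere^m$. For $x\in S_v$ and a unit vector
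$u\perp v$ one has
\begin{equation}\label{lift}
\cos t\;x+\sin t\;P_ux\in S_{\cos 2t\,v+\sin 2t\,u}.
\end{equation}

If $u$ is a unit vector and $r_u$ is the reflection in $u^\perp$, then
\begin{equation}\label{pin}
P_uP_wP_u=-P_{r_uw},\qquad \pi\circ P_u=-r_u\circ\pi .
\end{equation}
The products of an even number of such $P_u$ form the group $\Spin(m+1)$. Its Lie
algebra is spanned by the monomials of degree~$2$, and $\pi$ is equivariant with
respect to the covering $\Spin(m+1)\to\SO(m+1)$.

\subsection{Composed foliations}
Given $(\sphere^m,\fol_0)$, the leaves of $\fol_0\circ\fol_C$ are the sets
$\pi^{-1}(rL)$, where $L$ is a leaf of $\fol_0$ and $0\le r\le 1$ (only $r=1$ occurs
if $m=8$). We write $\hat L=\pi^{-1}(L)$. This is the restriction to $L$ of the
sphere bundle above. Hence, by~\eqref{lift}, for $v\in L$, $x\in S_v$ and
$u\perp v$,
\begin{equation}\label{tangent}
d\pi_x(T_x\hat L)=T_vL,\qquad\text{and}\qquad
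P_ux\in T_x\hat L\iff u\in T_vL .
\end{equation}

\subsection{Homogeneous composed foliations}
When $\fol_0\circ\fol_C$ is homogeneous, $G$ denotes a connected Lie subgroup of
$\SO(V)$, closed or not, whose orbits are the leaves. Its Lie algebra is $\Lg$, so
$T_x\hat L=\Lg x$. We quote three classical facts.

\begin{thm}\label{quoted}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{FKM})} For $m=9$, the level sets of $|\pi|$ form an
isoparametric foliation, and they are the orbits of $\Spin(10)$.
\item \textup{(\cite{MS,Bo}; see \cite[7.13]{Be})} The closed connected subgroups of
$\SO(8)$ transitive on $\sphere^7$ are isomorphic to $\SO(8)$, $\Spin(7)$, $\U(4)$,
$\SU(4)$, $\Sp(2)\cdot\Sp(1)$, $\Sp(2)\cdot\U(1)$ or $\Sp(2)$.
\item The only nontrivial irreducible real representations of
$\Spin(5)\cong\Sp(2)$ of dimension at most $8$ are $\RR^5$ and $\HH^2$.
\end{enumerate}
\end{thm}

All we need from (2) is that \emph{the Lie algebra $\Lk$ of a connected Lie subgroup
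$K\subset\SO(8)$ transitive on $\sphere^7$ contains a subalgebra isomorphic to
$\so(5)$.} For closed $K$ this is read off the list. In general, $\Lk$ is an ideal
in the Lie algebra $\bar\Lk$ of the closure $\bar K$. Since $K$ acts trivially on
$\bar\Lk/\Lk$, so does $\bar K$. Therefore
$\Lk\supset[\bar\Lk,\bar\Lk]\supset\so(5)$.

\section{The case \texorpdfstring{$C=C_{9,1}$}{C91}}\label{c91}

Let $J=P_0\cdots P_9$. By~\eqref{signs}, $J$ is an orthogonal complex structure on
$V$ which commutes with the monomials of even degree and anticommutes with those of
odd degree. The following lemma is the part of the maximality result
of~\cite{D,EH} that we need, and it has a direct proof.

\begin{lem}\label{commute}
Let $\Lk$ be the Lie algebra of the group of all orthogonal maps of $V$ that
preserve $|\pi|$. Then $\Lk$ commutes with $J$.
\end{lem}

\begin{proof}
By~\eqref{pin}, the group contains $P_u$ for every unit vector $u$. The
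conjugations by $P_0,\ldots,P_9$ act on each monomial by signs. Different monomials
have different sequences of signs, because their product anticommutes with
some~$P_i$. Hence $\Lk$ is spanned by monomials, whose degrees lie in
$\{2,3,6,7,10\}$. Conjugation by $(P_i-P_j)/\sqrt2$ transposes the indices $i$ and
$j$, up to signs. So together with any monomial, $\Lk$ contains all monomials of the
same degree. It contains those of degree~$2$.

Suppose degree $3$ or $7$ occurs in $\Lk$. Two monomials $P_I$, $P_{I'}$ of that
degree with $|I\triangle I'|=6$ anticommute, so their bracket shows that degree $6$
occurs. Now degrees $2$, $6$ and $10$ span the centralizer $\mathfrak u(16)$ of $J$
in $\so(32)$, so degrees $2$ and $6$ span $\mathfrak{su}(16)$. This is impossible,
since $\SU(16)$ is transitive on $\sphere^{31}$ and $|\pi|$ is not constant. Thus
only even degrees occur.
\end{proof}

\begin{proof}[Proof of the Main Theorem for $C_{9,1}$]
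If $\fol_0$ is trivial, Theorem~\ref{quoted}(1) applies. Conversely, suppose that
$\fol_0\circ\fol_C$ is homogeneous. Then $G$ preserves $|\pi|$, so it commutes
with~$J$. Let $L$ be a leaf of $\fol_0$ and $v\in L$. Since $\hat L$ is an orbit of
$G$, the vector field $x\mapsto Jx$ is tangent to $\hat L$ either everywhere or
nowhere.

The maps $P_uJ$, for unit vectors $u\perp v$, are involutions preserving $V_v$, and
two of them anticommute if the vectors $u$ are orthogonal. So each of them fixes
some $x\in S_v$. In other words, for every unit vector $u\perp v$ there is
$x\in S_v$ with $Jx=P_ux$. By~\eqref{tangent}, $T_vL$ therefore contains either all
such $u$ or none. Hence $L$ is open or a point.

If all leaves of $\fol_0$ were points, $G$ would preserve each quadratic form
$\scal{P_ix,x}$. It would then commute with all monomials and consist of scalars,
although it is transitive on $S_v$. So some leaf is open, and $\fol_0$ is trivial.
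\end{proof}

\section{The case \texorpdfstring{$C=C_{8,1}$}{C81}}\label{c81}

We identify $2$-forms on $\RR^9$ with elements of $\so(9)$ by
$\omega(v,w)=\scal{\omega v,w}$. For a subspace $W\subset\RR^9$, the
\emph{standard} subalgebra $\so(W)$ is spanned by the $a\wedge b$ with $a,b\in W$,
and $\SO(W)$ is the corresponding standard subgroup.

\subsection{A criterion for tangency}
To a $k$-form $\psi$ on $\RR^9$ we associate the endomorphism
\[
P_\psi=\sum_{i_1<\cdots<i_k}\psi(e_{i_1},\ldots,e_{i_k})\,
P_{e_{i_1}}\cdots P_{e_{i_k}},
\]
which does not depend on the orthonormal basis $e_0,\ldots,e_8$. The skew-symmetric
monomials of even degree have degree $2$ or $6$. So every $X\in\so(16)$ can be
written uniquely as
\[
X=P_\alpha+P_\phi,\qquad\text{with a $2$-form $\alpha$ and a $6$-form $\phi$.}
\]
The $P_\alpha$ make up $\mathfrak{spin}(9)$, and the covering map sends $P_\alpha$
to $-2\alpha\in\so(9)$.

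\begin{lem}\label{key}
Let $v,w\in\RR^9$ be orthonormal and $X=P_\alpha+P_\phi$. Then
$\scal{Xx,P_wx}=0$ for all $x\in V_v$ if and only if $\alpha(v,w)=0$ and
$\phi(v,w,\cdot,\cdot,\cdot,\cdot)=0$.
\end{lem}

\begin{proof}
Take a basis with $e_0=v$ and $e_1=w$, and write $P_i$ for $P_{e_i}$. Let
$x\in V_v$ and $|I|\in\{2,6\}$. If $0\notin I$, then $P_I$ commutes with $P_0$, so
$P_Ix\in V_v$, while $P_1x\in V_{-v}$. If $1\notin I$, then $P_I$ commutes with
$P_1$, so $P_1P_I$ is skew-symmetric. In both cases $\scal{P_Ix,P_1x}=0$. The
remaining terms of $X$ add up to $P_0P_1D$, where
\[
D=\alpha(v,w)\,\Id+\sum_{2\le i<j<k<l}\phi(v,w,e_i,e_j,e_k,e_l)\,P_iP_jP_kP_l .
\]
Thus
\[
\scal{Xx,P_1x}=\scal{P_1Dx,P_0P_1x}=-\scal{P_1Dx,P_1x}=-\scal{Dx,x}.
\]
The map $D$ is symmetric and commutes with $P_0$, so this quadratic form vanishes on
$V_v$ if and only if $D|_{V_v}=0$. As $D$ also commutes with $P_1$ and
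$V=V_v\oplus P_1V_v$, this happens if and only if $D=0$, that is, if and only if
all coefficients of $D$ vanish.
\end{proof}

Until the end of subsection~\ref{caseII}, assume that $\fol_0\circ\fol_C$ is
homogeneous and that $\fol_0$ is not trivial. Let $\Lm\subset\so(9)$ be the span of
the $2$-forms
\[
\alpha\quad\text{and}\quad\phi(\cdot,\cdot,a,b,c,d),\qquad
\text{where } P_\alpha+P_\phi\in\Lg \text{ and } a,b,c,d\in\RR^9 .
\]
Let $\Lh$ be the Lie algebra generated by $\Lm$, and $H\subset\SO(9)$ the
corresponding connected group.

\begin{prop}\label{base}
The leaves of $\fol_0$ are the orbits of $H$.
\end{prop}

\begin{proof}
Let $L$ be a leaf, $v\in L$, and $w\perp v$ a unit vector. By~\eqref{tangent},
$T_vL=d\pi_x(\Lg x)$ for every $x\in S_v$. By~\eqref{dpi}, therefore,
$w\perp T_vL$ if and only if $\scal{Xx,P_wx}=0$ for all $X\in\Lg$ and $x\in V_v$. By
Lemma~\ref{key}, this says that $w\perp\Lm v$. Hence $T_vL=\Lm v$. Brackets of
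vector fields tangent to the leaves are tangent to the leaves, so $T_vL=\Lh v$ as
well. Each leaf is thus a union of open $H$-orbits, and it is connected.
\end{proof}

\begin{lem}\label{block}
Let $W\subset\RR^9$ be maximal among the subspaces with $\so(W)\subset\Lh$. If
$\dim W\ge5$, then $\Lh=\so(W)\oplus\Lh'$ for a subalgebra
$\Lh'\subset\so(W^\perp)$.
\end{lem}

\begin{proof}
Let $\omega\in\Lh$, and let $B\colon W\to W^\perp$ be its off-diagonal block. We
must show that $B=0$. Since $\dim W>\dim W^\perp$, there is a unit vector $b\in W$
with $Bb=0$. Suppose $u=Ba\ne0$ for some $a\in W$. Then
\[
[\omega,a\wedge b]=\omega a\wedge b+a\wedge\omega b\in u\wedge b+\so(W),
\]
so $u\wedge b\in\Lh$. Bracketing with $\so(W)$ gives $u\wedge W\subset\Lh$. Hence
$\so(W\oplus\RR u)\subset\Lh$, contrary to maximality.
\end{proof}

We now show that \emph{$\Lh$ contains a standard $\so(6)$}. There are two cases.

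\subsection{Case I: \texorpdfstring{$G\not\subset\Spin(9)$}{G not in Spin(9)}}\label{caseI}
Here $\Lg$ contains some $P_\alpha+P_\phi$ with $\phi\ne0$. Choose orthonormal
vectors $f_1,\ldots,f_6$ that maximize $\phi(f_1,\ldots,f_6)$, and let $W$ be their
span. The restriction of $\phi$ to $W$ is a volume form. Rotating one $f_i$ towards
a vector of $W^\perp$ and differentiating, we see that $\phi$ vanishes whenever one
argument lies in $W^\perp$ and the other five lie in $W$. Consequently the $2$-forms
$\phi(\cdot,\cdot,a,b,c,d)$ with $a,b,c,d\in W$ belong to the subalgebra
\[
\mathfrak a=\Lh\cap\bigl(\so(W)\oplus\so(W^\perp)\bigr),
\]
and their first components span $\so(W)$. So $\mathfrak a$ projects onto $\so(W)$,
and $\mathfrak a\cap\so(W)$ is an ideal of $\so(W)$. This ideal is nonzero, because
$\dim\mathfrak a\ge15$ while $\dim\so(W^\perp)=3$. As $\so(6)$ is simple,
$\so(W)\subset\Lh$.

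\subsection{Case II: \texorpdfstring{$G\subset\Spin(9)$}{G in Spin(9)}}\label{caseII}
Now the covering map identifies $\Lg$ with $\Lm=\Lh$. For each $v\in\sphere^8$, the
fiber $S_v\cong\sphere^7$ lies in an orbit of $G$. By equivariance of $\pi$, the
stabilizer $G_v$ of $v$ is transitive on $S_v$, and so is its identity component.
Its Lie algebra acts faithfully on $V_v$, because it lies in the simple algebra
$\mathfrak{spin}(v^\perp)\cong\so(8)$. Thus, by the consequence of
Theorem~\ref{quoted}(2) noted above,
\begin{equation}\label{so5}
\text{every isotropy algebra $\Lh_v$ contains a subalgebra isomorphic to $\so(5)$.}
\end{equation}

Choose $v$ with $\Lh v\ne0$. Since $\fol_0$ is not trivial, $\Lh v$ is a proper
subspace of $v^\perp$, and it is invariant under $\Lh_v$. So the irreducible summands
of $\RR^9$ under the subalgebra in~\eqref{so5} have dimension at most~$7$. By
Theorem~\ref{quoted}(3), exactly one summand $U$ is nontrivial, $\dim U=5$, and the
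subalgebra is $\so(U)$.

Let $W\supset U$ be maximal with $\so(W)\subset\Lh$. If $\dim W=5$, then
Lemma~\ref{block} shows that the isotropy algebra of a unit vector in $W$ lies in
$\so(4)\oplus\so(4)$. This contradicts~\eqref{so5}, since every homomorphism
$\so(5)\to\so(4)$ is zero. Hence $\dim W\ge6$.

\subsection{The six examples}

\begin{proof}[Proof of the Main Theorem for $C_{8,1}$]
Suppose that $\fol_0\circ\fol_C$ is homogeneous. If $\fol_0$ is trivial, it is given
by $\SO(9)$. Otherwise it is given by the group $H$ of Proposition~\ref{base}, which
we have shown to contain a standard $\SO(6)$. Lemma~\ref{block} gives
$\Lh=\so(W)\oplus\Lh'$ with $\dim W\ge6$ and $\Lh'\subset\so(W^\perp)$. The nonzero
subalgebras of $\so(3)$ are itself and the standard copies of $\so(2)$. Therefore
$H$ is conjugate to one of the six groups in the first column of Table~\ref{table}.

Conversely, let $H\subset\SO(9)$ be a connected subgroup containing $\SO(W)$ with
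$\dim W=6$, and let $\tilde H$ be its preimage in $\Spin(9)$. Given
$v\in\sphere^8$, choose a $5$-dimensional subspace $U\subset W\cap v^\perp$. The
subgroup $\Spin(U)\cong\Sp(2)$ of $\tilde H$ preserves $V_v$, and its nontrivial
central element acts as $-\Id$. By Theorem~\ref{quoted}(3), $V_v\cong\HH^2$, so
$\Spin(U)$ is transitive on $S_v$. The orbits of $\tilde H$ are therefore the
$\pi$-preimages of the orbits of $H$, and the composed foliation is homogeneous.

Finally, conjugate groups $H$ have conjugate preimages, so they give congruent
foliations. The six foliations of the table are pairwise non-congruent, because
their sets of leaf dimensions differ. These dimensions are obtained by adding $7$ to
those of the $H$-orbits.
\end{proof}

\begin{table}[!htb]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c||c|}
\hline
$H$ for $\fol_0$ & $\tilde H$ for $\fol_0\circ\fol_C$ & $\tilde H\to\SO(16)$ & Leaf dimensions\\
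\hline\hline
$\SO(8)$ & $\Spin(8)$ & $\Delta_8^+\oplus\Delta_8^-$ & $7,\ 14$\\ \hline
$\SO(7)$ & $\Spin(7)$ & $\Delta_7\oplus\Delta_7$ & $7,\ 13$\\ \hline
$\SO(6)$ & $\SU(4)$ & $\mu_4\oplus\mu_4$ & $7,\ 12$\\ \hline
$\SO(6)\times\SO(2)$ & $\SU(4)\cdot\U(1)$ & $\mu_4\otimes_{\CC}(\mu_1\oplus\mu_1^{-1})$ & $7,\ 8,\ 12,\ 13$\\ \hline
$\SO(6)\times\SO(3)$ & $\SU(4)\cdot\SU(2)$ & $\mu_4\otimes_{\CC}\mu_2$ & $9,\ 12,\ 14$\\ \hline
$\SO(7)\times\SO(2)$ & $\Spin(7)\cdot\SO(2)$ & $\Delta_7\otimes_{\RR}\rho_2$ & $8,\ 13,\ 14$\\ \hline
\end{tabular}
\end{center}
\caption{The nontrivial homogeneous foliations $\fol_0\circ\fol_{C_{8,1}}$. Each $H$
is embedded in $\SO(9)$ by diagonal blocks. The third column is the restriction of
the spin representation of $\Spin(9)$. Here $\Delta$ denotes (half-)spin
representations, and $\rho_k$, $\mu_k$ are the defining representations on $\RR^k$,
$\CC^k$.}
\label{table}
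\end{table}

\begin{rmk}\label{compare}
The rows of Table~\ref{table} are, in order, the six orbit equivalence classes of
\cite[Tables~1 and~2]{GR}. The other groups displayed there are accounted for as
follows. The group $\Spin(7)$ is transitive on orthonormal pairs in $\RR^8$, so it
has the same orbits as $\SO(8)$ on $\RR^8\oplus\RR^8$. Hence $\SO(8)$ may replace it
in the second and sixth rows. Likewise, $\U(4)$ may replace $\SU(4)$ in the third and
fourth rows. In the fourth row, $\mu_1\oplus\mu_1^{-1}$ may then be replaced by any
$\mu_1^r\oplus\mu_1^s$ with $r\ne s$, since each of these circles generates the same
$2$-torus together with the center of $\U(4)$.
\end{rmk}

\end{document}
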